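\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The $3^d$ theorem for locally anti-blocking polytopes]
{A short proof of the $3^d$ theorem for locally anti-blocking polytopes,
with its equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52B05, 52B12, 52B15}
\keywords{Kalai's $3^d$ conjecture, unconditional polytopes, locally
anti-blocking polytopes, Hanner polytopes}

\begin{abstract}
Sanyal and Winter showed that a proper locally anti-blocking $d$-polytope has
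at least $3^d$ non-empty faces, and that the minimizers are the generalized
Hanner polytopes. We give a short, self-contained proof of both statements,
based on pushing points outwards along the coordinate directions. Instead of
reconstructing a minimizer from its planar sections, we show directly that it,
or its polar, is a direct sum.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$ be a convex polytope of dimension $d\ge1$, and let $s(P)$
count its non-empty faces, including $P$ itself. Kalai \cite{Kalai} proposed
that among the \textbf{centrally-symmetric} polytopes, those with $P=-P$, none
has fewer faces than the cube.

\begin{conjecture}[$3^d$ conjecture]
If $P$ is centrally-symmetric, then $s(P)\ge3^d$.
\end{conjecture}

This has been verified for $d\le4$ in \cite{SWZ} and recently for $d=5$; see
\cite{Five}. As in Mahler's problem on the volume product, the expected
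minimizers are the \textbf{Hanner polytopes}. Up to linear isomorphism, these
are built from centrally-symmetric segments by Cartesian products
$P_1\times P_2$ and direct sums
\[
  P_1\oplus P_2:=\conv\big((P_1\times\{0\})\cup(\{0\}\times P_2)\big).
\]

Sanyal and Winter \cite{SW} settled the case in which $P$ is
\textbf{unconditional}, that is, preserved by all sign changes of the
coordinates. The inequality was found independently by Chambers and Portnoy
\cite{CP}.

\begin{theorem}[\cite{SW}]\label{thm:unc}
Every unconditional $d$-polytope $P$ satisfies $s(P)\ge3^d$, with equality
exactly for Hanner polytopes.
\end{theorem}

The main theorem of \cite{SW} requires no symmetry. Write $[d]:=\{1,\dots,d\}$
and let $e_1,\dots,e_d$ be the standard basis. One calls $P$ \textbf{locally
anti-blocking} \cite{KOS} if
\begin{equation}\label{eq:lab}
  x-x_ie_i\in P\qquad\text{for all $x\in P$ and $i\in[d]$},
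\end{equation}
and \textbf{proper} if the origin is an interior point. A \textbf{generalized
Hanner polytope} is a segment in $\RR^1$ with the origin in its interior, or
the product or direct sum of two generalized Hanner polytopes that lie in
complementary coordinate subspaces.

\begin{theorem}[\cite{SW}]\label{thm:main}
Every proper locally anti-blocking polytope $P\subset\RR^d$ satisfies
$s(P)\ge3^d$, with equality exactly for generalized Hanner polytopes.
\end{theorem}

The purpose of this note is a simpler proof of Theorem~\ref{thm:main}. Call a
point of $P$ \emph{saturated} if none of its non-zero coordinates can be pushed
further from zero without leaving $P$. Each of the $3^d$ sign vectors occurs at
a saturated point, and different sign vectors give different faces. So in a
minimizer every face arises in this way, and equal sign vectors give equal
faces. Three brief applications of this observation, and an elementary fact
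about graphs, split $P$ or its polar $P^\circ$ into a direct sum.

\begin{remark}[Comparison with earlier proofs]
The saving is mainly in the equality case, which takes up most of \cite{SW}.
There it is shown that coordinate sections of minimizers are minimizers, and the
planar sections are encoded in a graph $G_P$. Six propositions on a
distinguished face, and a piecewise linear normalization, then serve to
reconstruct $P$ from $G_P$. Finally, the possible graphs are matched with those
of Hanner polytopes. The later classifications by Chor \cite{Chor}, for flags,
and by Sanyal \cite{Sanyal}, for a lattice generalization of
Theorem~\ref{thm:unc}, also pass through the minimality of all sections and a
reconstruction from the graph. The proof below needs none of the following:
the minimality of arbitrary sections, the study of the distinguished face, the
piecewise linear normalization, and the reconstruction.
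\end{remark}

\begin{remark}[Ideas taken from earlier work]
Finding one face for each sign vector is the plan of both \cite{SW} and
\cite{CP}. The special points of \cite{SW}, which maximize sums of logarithms,
are particular saturated points, and moving along a coordinate ray is the key
step of \cite{CP}. The graph $G_P$ and the plan of excluding induced paths on
four nodes are from \cite{SW}; for unconditional bodies such graphs go back to
Reisner \cite{Reisner}. The statements of Lemmas~\ref{lem:vertex},
\ref{lem:planar} and \ref{lem:path} can be read off from \cite{SW}, and the
first has a lattice analogue in \cite[Lemma~5.5]{Sanyal}. Our contribution is
their direct proofs and the observation that they already suffice.
\end{remark}

\subsection{Overview}
Section~\ref{sec:basic} fixes notation and lists the standard facts we use. The
lower bound is proved in Section~\ref{sec:ineq} and the minimizers are
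determined in Section~\ref{sec:min}. We close with a question.

\section{Basic facts about faces, sections and polars}\label{sec:basic}

Each $x\in P$ lies in the relative interior of a unique face, which we denote
by $F(x)$. By the definition of the relative interior,
\begin{equation}\label{eq:relint}
  y\in F(x)\quad\Longrightarrow\quad
  x+\eps(x-y)\in F(x)\ \text{ for small $\eps>0$}.
\end{equation}
In particular, a linear inequality that holds on $F(x)$ and is tight at $x$ is
tight on all of $F(x)$.

Polarity preserves $s$ and exchanges products with direct sums. The non-empty
faces of a product are the products of non-empty faces. For polytopes with the
origin in their interior we therefore have
\begin{equation}\label{eq:mult}
  s(P_1\times P_2)=s(P_1\oplus P_2)=s(P_1)\,s(P_2).
\end{equation}
By induction, a generalized Hanner $d$-polytope has $3^d$ non-empty faces, and
its polar is again a generalized Hanner polytope.

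Now let $P$ be proper and locally anti-blocking. For $J\subseteq[d]$, let
$\pi_J$ be the orthogonal projection onto the span $\RR^d_J$ of the $e_j$ with
$j\in J$. Repeated use of \eqref{eq:lab} gives
\[
  P_J:=P\cap\RR^d_J=\pi_J(P),
\]
and $P_J$ is proper and locally anti-blocking in $\RR^d_J$. The identity
$\langle\pi_J(v),x\rangle=\langle v,\pi_J(x)\rangle$ shows that $P^\circ$ is
locally anti-blocking, and that $(P^\circ)_J$ is the polar of $P_J$ within
$\RR^d_J$ (cf.\ \cite{ASS}).

We write $[a_i,b_i]$ for the range of the $i$-th coordinate on $P$. Thus
$a_i<0<b_i$, and both $a_ie_i$ and $b_ie_i$ lie in $P$.

\section{The lower bound in Theorem~\ref{thm:main}}\label{sec:ineq}

Throughout, $P\subset\RR^d$ is proper and locally anti-blocking. A point
$x\in P$ is \textbf{saturated} if
\[
  x+\eps x_ie_i\notin P\qquad\text{whenever $x_i\ne0$ and $\eps>0$}.
\]

\begin{lemma}\label{lem:push}
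For each $x\in P$ there is a saturated point $y$ with $\sign(y)=\sign(x)$ and
$|y_i|\ge|x_i|$ for all $i$.
\end{lemma}

\begin{proof}
Let $y$ maximize $\sum_i|y_i|$ over the non-empty compact set of points of $P$
of the form $(t_1x_1,\dots,t_dx_d)$ with all $t_i\ge1$.
\end{proof}

\begin{lemma}\label{lem:sign}
If $x$ and $y$ are saturated and $F(x)=F(y)$, then $\sign(x)=\sign(y)$.
\end{lemma}

\begin{proof}
Since we may swap $x$ with $y$ and reflect $P$ in a coordinate hyperplane, it
suffices to show that $x_i>0$ implies $y_i>0$. As $x$ is saturated, some facet
inequality $\langle v,\cdot\,\rangle\le1$ of $P$ is tight at $x$ and has
$v_i>0$. It is tight at every $z\in F(x)$, so \eqref{eq:lab} gives
\[
  1-v_iz_i=\langle v,z-z_ie_i\rangle\le1 .
\]
Hence $z_i\ge0$ holds on $F(x)=F(y)$. This inequality is strict at $x$, so it
cannot be tight at $y$.
\end{proof}

As $P$ is proper, every $\sigma\in\{-1,0,+1\}^d$ is the sign vector of a point
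of $P$, and hence of a saturated point $p_\sigma$ by Lemma~\ref{lem:push}. The
faces $F(p_\sigma)$ are distinct by Lemma~\ref{lem:sign}. This proves
$s(P)\ge3^d$.

\section{The minimizers in Theorem~\ref{thm:main}}\label{sec:min}

Now suppose that $P$ is a \textbf{minimizer}, that is, $s(P)=3^d$. Then every
non-empty face is one of the $F(p_\sigma)$. If $x$ is saturated and
$F(x)=F(p_\sigma)$, then $\sigma=\sign(x)$ by Lemma~\ref{lem:sign}. We obtain:
\begin{itemize}
\item[(A)] Every non-empty face equals $F(p)$ for some saturated point $p$.
\item[(B)] If $x$ and $y$ are saturated and $\sign(x)=\sign(y)$, then
$F(x)=F(y)$.
\end{itemize}

Let $G_P$ be the graph on $[d]$ in which distinct nodes $i$ and $j$ are
adjacent if some vertex $x$ of $P$ has $x_ix_j\ne0$. Lemma~\ref{lem:planar}
will show that this is the graph of \cite{SW}. We define it through the
vertices because a disconnected graph then immediately gives a direct sum.

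\subsection{Three consequences of minimality}

\begin{lemma}\label{lem:vertex}
Every vertex $x$ of $P$ has $x_i\in\{a_i,0,b_i\}$ for all $i$.
\end{lemma}

\begin{proof}
The vertex $x$ is saturated, since otherwise it would lie strictly between two
points $x-x_je_j$ and $x+\eps x_je_j$ of $P$. Suppose that $x_i>0$; the case
$x_i<0$ is analogous. Lemma~\ref{lem:push}, applied to $\frac12(x+b_ie_i)$,
gives a saturated point $y$ with $\sign(y)=\sign(x)$ and
$y_i\ge\frac12(x_i+b_i)$. By (B) we have $y\in F(x)=\{x\}$, and so $x_i=b_i$.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $i\ne j$. If $ij$ is an edge of $G_P$, then $P_{\{i,j\}}$ is the
\textbf{rectangle} $[a_i,b_i]\times[a_j,b_j]$. Otherwise it is the
\textbf{diamond} $[a_i,b_i]\oplus[a_j,b_j]$.
\end{lemma}

\begin{proof}
The polygon $P_{\{i,j\}}$ contains the diamond and lies in the rectangle. If
$ij$ is not an edge, then all vertices of $P$ project into the diamond, and we
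are done.

Let $x$ be a vertex with $x_ix_j\ne0$. By Lemma~\ref{lem:vertex}, the set
$F:=\{z\in P:z_i=x_i\}$ is a face, and by (A) we have $F=F(p)$ with $p$
saturated. Since $p-p_je_j\in F$, \eqref{eq:relint} gives
$p+\eps p_je_j\in F$, which forces $p_j=0$. Therefore the point
$p+\eps(p-x)\in F$ has $j$-th coordinate $-\eps x_j$, and so $F$ has a vertex
$x'$ with $x'_jx_j<0$.

Passing from $x$ to $x'$ flips the $j$-th sign and keeps the $i$-th. The same
works with $i$ and $j$ exchanged, so all four pairs of non-zero signs occur at
vertices of $P$. By Lemma~\ref{lem:vertex}, these vertices project to the four
corners of the rectangle.
\end{proof}

\begin{lemma}\label{lem:path}
$G_P$ has no induced path on four nodes.
\end{lemma}

\begin{proof}
Suppose it has one. After permuting and rescaling the coordinates, its edges
are $12$, $23$, $34$, and $b_1=\dots=b_4=1$. By Lemma~\ref{lem:planar}, the
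three edges give points $e_1+e_2$, $e_2+e_3$, $e_3+e_4$ of $P$, and the three
non-edges give inequalities
\[
  z_1+z_3\le1,\qquad z_2+z_4\le1,\qquad z_1+z_4\le1
\]
for all $z\in P$. Averaging the first and last point, and then all three, we
find that $P$ contains
\[
  x=\tfrac12(e_1+e_2+e_3+e_4)\qquad\text{and}\qquad
  y=\tfrac13(e_1+2e_2+2e_3+e_4).
\]
The first two inequalities are tight at both $x$ and $y$. So both points are
saturated, and $F(x)=F(y)$ by (B). But the third inequality is tight at $x$ and
not at $y$, a contradiction.
\end{proof}

The points $x$ and $y$ are the barycenters of the edge and the triangle that
are used in \cite[Section~4.3]{SW} to rule out the polytope reconstructed from
the path.

\subsection{Splitting a minimizer}

The last ingredient is a classical fact about graphs. We include the usual
argument.

\begin{lemma}[Seinsche \cite{Seinsche}]\label{lem:graph}
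If a graph $G$ has at least two nodes and no induced path on four nodes, then
$G$ or its complement $\overline G$ is disconnected.
\end{lemma}

\begin{proof}
Let $G$ be a smallest counterexample; it has at least three nodes. The path on
four nodes is self-complementary, so $\overline G$ is a counterexample too. Fix
a node $u$. By minimality, and passing to $\overline G$ if necessary, $G-u$ is
disconnected. As $G$ is connected, $u$ has a neighbor in every component of
$G-u$. As $\overline G$ is connected, some component also contains a
non-neighbor of $u$, and hence an edge $ij$ such that $u$ is adjacent to $j$ but
not to $i$. If $k$ is a neighbor of $u$ in another component, then $i,j,u,k$ is
an induced path, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (the equality case)]
We saw in Section~\ref{sec:basic} that generalized Hanner polytopes attain the
bound. For the converse, let $P$ be a minimizer. We use induction on $d$, the
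case $d=1$ being the definition.

Let $d\ge2$. The polar $P^\circ$ is also a minimizer. Since polarity exchanges
rectangles and diamonds, Lemma~\ref{lem:planar} gives
$G_{P^\circ}=\overline{G_P}$. By Lemmas~\ref{lem:path} and \ref{lem:graph},
one of $G_P$ and $G_{P^\circ}$ is disconnected. Generalized Hanner polytopes are
closed under polarity, so we may assume that it is $G_P$.

Partition $[d]$ into non-empty sets $I$ and $J$ with no edge between them. By
the definition of $G_P$, each vertex of $P$ lies in $P_I$ or in $P_J$. Thus
$P=P_I\oplus P_J$. By \eqref{eq:mult} and the lower bound,
\[
  3^d=s(P_I)\,s(P_J)\ge3^{|I|}\,3^{|J|}=3^d .
\]
So $P_I$ and $P_J$ are minimizers. By induction they are generalized Hanner
polytopes, and then so is $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unc}]
An unconditional $d$-polytope $P$ is proper. It satisfies \eqref{eq:lab},
because $x-x_ie_i$ is the midpoint of $x$ and a mirror image of $x$. Hence
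Theorem~\ref{thm:main} applies. If $s(P)=3^d$, then $P$ is built by products
and direct sums from the segments $[a_i,b_i]$, and these are now
centrally-symmetric. The converse follows from \eqref{eq:mult}.
\end{proof}

\begin{remark}
In \cite{SW}, generalized Hanner polytopes are also described as the locally
anti-blocking polytopes with the combinatorial type of a Hanner polytope. Our
proof gives Theorem~\ref{thm:main} in this reading as well. Any such polytope
has $3^d$ non-empty faces. Conversely, replacing each segment by $[-1,1]$ in the
recursive construction of a minimizer yields a Hanner polytope of the same
combinatorial type.
\end{remark}

\section{A further question}

If $P$ is not a generalized Hanner polytope, then our argument shows that some
face is missing from the list $F(p_\sigma)$. It does not estimate how many are
missing.

\begin{question}
What is the least value of $s(P)-3^d$ over the proper locally anti-blocking
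$d$-polytopes that are not generalized Hanner polytopes?
\end{question}

\end{document}
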